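\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\slashed{\epsilon}}

\title{Electroweak bremsstrahlung and its virtual counterpart\\ in the annihilation of Dark Matter multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Majorana Dark Matter multiplet coupled to light fermions by a scalar mediator can annihilate in $s$-wave into two fermions and a gauge boson. A fermion--scalar loop corrects the di-boson channel at the same order. We compute both effects in closed form, for any multiplet, any mediator mass and any Sommerfeld wave function. This gives the complete mediator dependence of the spin-singlet annihilation rate at next-to-leading order. For multiplets of zero hypercharge we prove that the term quadratic in the Yukawa coupling is always negative, so that the mediator raises the rate only above an explicit critical coupling. For the wino this reverses the sign of the original bremsstrahlung estimate: with the supersymmetric coupling, a sfermion doublet lowers the rate whatever its mass and the Sommerfeld factors.
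\end{abstract}

\section{Introduction}

Cosmic-ray and gamma-ray searches for Dark Matter (DM) probe its annihilation at very small velocity. Two identical Majorana particles then form a spin singlet, which cannot annihilate into two massless fermions. An additional gauge boson removes this obstruction \cite{early,singlet}. When the DM belongs to an electroweak multiplet, the boson can also be emitted as initial state radiation (ISR) \cite{isr,giv}.

Ciafaloni, Comelli, De Simone, Riotto and Urbano \cite{source} studied this mechanism at tree level for a wino-like triplet with a scalar mediator. They gave the cross section as an expansion in the inverse mediator mass, and found numerically that it can rival the $W^+W^-$ channel for Yukawa couplings $y$ of order one. Their formula contains a positive term of order $g^4y^2$ and a positive term of order $g^2y^4$.

The subject has since developed in several directions. The tree-level electroweak 3-body amplitudes of a neutralino pair are known in the Minimal Supersymmetric Standard Model (MSSM), without the Sommerfeld effect \cite{bringmann}. The Sommerfeld effect \cite{hisano,beneke} has been combined with 3-body final states containing a photon \cite{jv}, following a perturbative estimate for doublets \cite{giv}. The one-loop Standard Model (SM) corrections are known for the wino \cite{hi} and now for every multiplet \cite{buttazzo}, in both cases without mediators. Mediator loops are known analytically for two neutral particles annihilating into photons \cite{bu}, and are contained in numerical one-loop studies of MSSM benchmark points \cite{baro}. We are not aware of a calculation that combines the real and virtual effects of the mediator into a complete annihilation matrix. Both are needed to decide whether the mediator raises or lowers the rate.

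In this paper we carry out that calculation. The main result is Eq.~\eqref{master}. It holds for any multiplet, is exact in the mass ratio, includes all SM gauge bosons, and applies to any Sommerfeld wave function. For zero hypercharge it reduces to Eq.~\eqref{delta}, from which we derive the sign of the correction and bounds that do not require solving the Schr\"odinger equation.

Section~\ref{sec:model} defines the model and the approximations. Section~\ref{sec:eft} explains why the loop cannot be omitted. The results are in Section~\ref{sec:results} and the conclusions in Section~\ref{sec:concl}. The appendices contain the derivations.

\section{The model}\label{sec:model}

The DM belongs to a multiplet of Majorana fields $\chi_a$ of mass $M$, in a real representation of the SM group that is irreducible over the reals. This includes a Dirac multiplet such as the higgsino, written in real components. It couples to a chiral SM multiplet $f$ and to a complex scalar multiplet $\phi$ through
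\begin{equation}\label{lag}
\mathcal L_{\rm int}=-\bar f P_R\,y_a\chi_a\,\phi+{\rm h.c.},\qquad r\equiv\frac{M_\phi^2}{M^2}\ge1,\qquad R\equiv r+1 .
\end{equation}
A right-handed SM fermion is described by its conjugate. Each $y_a$ is a matrix in the gauge indices of $f$ and $\phi$. The generators acting on $\chi,f,\phi$ are $t^c,T^c,T_\phi^c$. They include the gauge couplings, $c$ runs over all SM gauge bosons, and $t^c$ is antisymmetric. Gauge invariance requires
\begin{equation}\label{ward}
T^cy_b=y_at^c_{ab}+y_bT^c_\phi .
\end{equation}
We write $\Tr$ for traces over the DM index or over Dirac indices, $\tr$ for traces over the index of $f$, and
\begin{equation}
\langle O\rangle_{ab}\equiv\tr\,(y_a^\dagger\,O\,y_b).
\end{equation}

Long-range gauge exchange mixes $\chi_0\chi_0$ with the other spin-singlet pairs of the multiplet. We use the standard non-relativistic factorization \cite{hisano,beneke,jv}: the amplitude is the short-distance amplitude contracted with the wave function at the origin, a symmetric matrix $\Psi_{ab}$. Without the Sommerfeld effect, $\Psi$ is the projector on $\chi_0$. We leave $\Psi$ arbitrary. The leading-order (LO) cross section into two gauge bosons is
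\begin{equation}\label{LO}
v\sigma_{\rm LO}=\frac{1}{64\pi M^2}\sum_{c,d}|G^{cd}|^2,\qquad G^{cd}=\Tr\big(\Psi\{t^c,t^d\}\big).
\end{equation}

By next-to-leading order (NLO) we mean all terms with one more factor $1/16\pi^2$ than Eq.~\eqref{LO}. The mediator enters them at orders $g^4y^2$ and $g^2y^4$, where $g$ stands for any gauge coupling. In the short-distance amplitudes we neglect $v$, the SM Yukawa couplings, the gauge boson masses and the splittings within multiplets. This is appropriate for $M\gg m_W$ and $M_\phi-M\gg m_W,\ \alpha_2M$. Values at $r=1$ are limits. The gauge couplings are those of the SM with $\phi$ decoupled, so the $\phi$ vacuum polarization does not correct on-shell gauge boson legs.

\paragraph{Wino-like multiplets.} Our main application is a colourless multiplet of integer isospin $j\ge1$ and zero hypercharge, with $t^e=g\hat t^e$ for $e=1,2,3$. Let $f$ be a doublet with $N_c$ colours and hypercharge $Y_f$. The mediator has isospin $j\pm\frac12$, and $y_ay_b^\dagger$ is proportional to the projector on that isospin:
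\begin{equation}\label{eta}
y_ay_b^\dagger=y^2\big(\delta_{ab}+\eta\,\hat t^e_{ab}\,\sigma^e\big),\qquad
\eta=\begin{cases}1/(j+1)&\text{for isospin }j+\frac12,\\ -1/j&\text{for isospin }j-\frac12.\end{cases}
\end{equation}
The model of Ref.~\cite{source} has $j=1$, $y_a=y\sigma^a$ and $\eta=-1$. The MSSM value is $y^2=g^2/2$.

The trace and traceless parts of $G^{cd}$ correspond to total isospin $I=0$ and $I=2$, and give $\sigma_{\rm LO}=\sigma_0+\sigma_2$. For the triplet, let $s_0$ and $s_\pm$ be the amplitudes of the normalized states $\chi_0\chi_0$ and $\chi^+\chi^-$ at the origin. Then $\Psi={\rm diag}(s_\pm/\sqrt2,\,s_\pm/\sqrt2,\,s_0)$ and
\begin{equation}
v\sigma_0=\frac{g^4\,|s_0+\sqrt2s_\pm|^2}{12\pi M^2},\qquad v\sigma_2=\frac{g^4\,|\sqrt2s_0-s_\pm|^2}{48\pi M^2}.
\end{equation}
For $s_0=1$ and $s_\pm=0$ the sum is the familiar $g^4/8\pi M^2$.

\section{Remarks on the heavy-mediator limit}\label{sec:eft}

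For $r\gg1$, exchange of $\phi$ gives a four-fermion operator with coefficient $y^2/M_\phi^2$. With ISR this produces a 3-body amplitude of order $gy^2/r$ \cite{isr}. It interferes with $\chi\chi\to WW^*\to Wf\bar f$, and contributes a term of order $y^2/(\pi^2r)$ to $\sigma/\sigma_{\rm LO}$.

The same Yukawa coupling changes the di-boson amplitude at one loop. Consider abelian charges $Q$, $Q_f$ and $Q_\phi=Q-Q_f$ for the heavy fermion and the two particles in the loop, and set $\lambda=y^2/16\pi^2$. The heavy fermion acquires an anomalous magnetic moment $a$, with $Qa=\lambda(2Q_f-Q_\phi)/3r$ \cite{leveille}. This multiplies the amplitude by $1+2a$ (see the comment after Eq.~\eqref{qrule}). The axial part of the four-fermion operator also couples to two gauge bosons through the light-fermion triangle, as it does for neutral particles \cite{bu}. Together these give
\begin{equation}\label{eftloop}
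Q^2\ \longrightarrow\ Q^2+\frac{\lambda}{r}\Big(-\frac23Q^2+2QQ_f-2Q_f^2\Big).
\end{equation}
The loop is therefore of the same order as the bremsstrahlung interference, both in the couplings and in $1/r$. At large $r$ both exceed the $g^2y^4/r^2$ term. Equation~\eqref{eftloop} will also serve as a check of the full calculation.

\section{Results and discussion}\label{sec:results}

\subsection{Cross sections}

All results can be written with three functions of $r$,
\begin{equation}
\ell=\ln\frac{r+1}{r-1},\qquad
X=\frac12\Big[\Li\Big(\frac1r\Big)-\Li\Big(-\frac1r\Big)\Big],\qquad
\Lambda=\Li\Big(\frac2{r+1}\Big).
\end{equation}

\paragraph{Real emission.} Let $x_1M$, $x_2M$ and $xM$ be the energies of $f$, $\bar f$ and the gauge boson, with $x_1+x_2+x=2$. Define
\begin{equation}
x\zeta=x_2-x_1,\qquad d_i=r-1+2x_i,\qquad D=d_1d_2=(R-x)^2-x^2\zeta^2,
\end{equation}
and the following matrices in the gauge index of $f$:
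\begin{equation}\label{colour}
K=\Psi_{ab}\,y_ay_b^\dagger,\quad U^c=\Psi_{ab}\,y_aT_\phi^cy_b^\dagger,\quad
K_\pm^c=\tfrac12(KT^c\pm T^cK),\quad S^c=K_+^c-U^c .
\end{equation}
Appendix~\ref{app:tree} shows that all tree diagrams combine into
\begin{gather}
v\sigma_{f\bar fV}=\frac{1}{32\pi^3M^2}\int d\mu\,\sum_c\tr\big(\mathcal F^c\mathcal F^{c\dagger}\big),\qquad
d\mu=\tfrac14\,x(1-x)(1+\zeta^2)\,dx\,d\zeta,\label{real}\\
\mathcal F^c=\frac{R\,S^c-x\,K_+^c+x\zeta\,K_-^c}{D}-\frac{G^{cd}T^d}{4(1-x)},\label{F}
\end{gather}
with $0\le x\le1$ and $|\zeta|\le1$. The square of the last term in Eq.~\eqref{F} is independent of the mediator. It belongs to the SM corrections, where its singularity at $x=1$ cancels against the vacuum polarization. The other terms are finite. They involve
\begin{equation}\label{defint}
H_n=\int\frac{d\mu\;x^n}{(1-x)D},\qquad J_n=\int d\mu\,\frac{R^{2-n}x^n}{D^2}\quad(n\le2),\qquad J_3=\int d\mu\,\frac{x^2\zeta^2}{D^2}.
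\end{equation}
These integrals are evaluated in Appendix~\ref{app:int}:
\begin{align}
H_0&=\tfrac14\big[2-(r-1)\ell+2X-2\Lambda\big],&
H_1&=\tfrac12RX-1+\tfrac14(r-1)\ell,\nonumber\\
8J_0&=2rX-1-\frac{r^2-1}{2r}\,\ell,&
8J_1&=3-2X-\frac{(r-1)(3r+1)}{2r}\,\ell,\label{HJ}\\
8J_2&=\frac{4r+3}{R}-2R(2X-\Lambda)-\frac{(r-1)(4r+1)}{2r}\,\ell,&
J_3&=J_0-2J_1+J_2-H_0+H_1 .\nonumber
\end{align}

\paragraph{Virtual correction.} Introduce the symmetric tensors
\begin{align}
A^{cd}&=\Tr\big(\Psi\langle1\rangle\{t^c,t^d\}\big),\qquad C^{cd}=\Tr\big(\Psi\langle\{T^c,T^d\}\rangle\big),\nonumber\\
B^{cd}&=\tfrac12\Tr\big(\Psi\{t^c,\langle T^d\rangle\}+\Psi\{t^d,\langle T^c\rangle\}\big).\label{ABC}
\end{align}
Appendix~\ref{app:loop} shows that the loop replaces $G^{cd}$ in Eq.~\eqref{LO} by
\begin{gather}
\mathcal G^{cd}=G^{cd}+\frac{1}{16\pi^2}\big(\alpha A^{cd}+\beta B^{cd}-2X\,C^{cd}\big),\label{loop}\\
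\alpha=\tfrac12(r^2-1)\ell-r-2rX+2,\qquad \beta=2RX-2 .\label{alphabeta}
\end{gather}

\paragraph{Total rate.} The interference term in Eq.~\eqref{real} involves the same tensors. Indeed, by Eq.~\eqref{ward}, the parts of $\tr(T^dS^c)$ and $\tr(T^dK_+^c)$ symmetric in $c,d$ are $B^{cd}/2$ and $C^{cd}/2$. Terms odd in $\zeta$ integrate to zero. Adding the real and virtual contributions gives our main result,
\begin{equation}\label{master}
\boxed{\begin{aligned}
v\sigma=v\sigma_{\rm SM}&+\frac{1}{128\pi^3M^2}\,\re\sum_{c,d}G^{cd*}\big(F_AA^{cd}+F_BB^{cd}+F_CC^{cd}\big)\\
&+\frac{1}{32\pi^3M^2}\,\re\sum_c\tr\big(J_0S^cS^{c\dagger}-2J_1S^cK_+^{c\dagger}+J_2K_+^cK_+^{c\dagger}+J_3K_-^cK_-^{c\dagger}\big).
\end{aligned}}
\end{equation}
Here $\sigma_{\rm SM}$ is the NLO cross section without the mediator \cite{buttazzo}, and
\begin{align}
F_A&=\tfrac14\alpha=\tfrac18(r^2-1)\ell-\tfrac12rX-\tfrac14r+\tfrac12,\nonumber\\
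F_B&=\tfrac14\beta-RH_0=\tfrac14(r^2-1)\ell+\tfrac12R\Lambda-\tfrac12r-1,\label{FABC}\\
F_C&=H_1-\tfrac12X=\tfrac14(r-1)\ell+\tfrac12rX-1 .\nonumber
\end{align}
At large $r$, $(F_A,F_B,F_C)\simeq(-\frac16,\frac16,-\frac12)/r$. Mediators that couple to different fermion multiplets contribute additively.

\paragraph{Checks.} The formulae reproduce four independent known results.
\begin{enumerate}
\item For singlet DM only $J_2$ survives. It gives the internal bremsstrahlung cross section in Eq.~(3) of Ref.~\cite{kopp}.
\item Through order $r^{-4}$, the combinations $J_0$, $J_0-2J_1+J_2$ and $J_0-2J_1+J_2+J_3$ equal $(450r^4)^{-1}$ times $50r^2+12$, $50r(r-1)+57$ and $50r(r-1)+63$. These are the polynomials found for doublet DM in Eqs.~(2.19), (2.17) and (2.18) of Ref.~\cite{giv}.
\item For singlet DM, Eq.~\eqref{loop} gives $v\sigma_{\gamma\gamma}=N_c^2Q_f^4\alpha_{\rm em}^2y^4(2X)^2/256\pi^3M^2$. This is the massless-fermion limit of Ref.~\cite{bu}.
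\item At large $r$, $\alpha\simeq-2/3r$, $\beta\simeq2/r$ and $X\simeq1/r$, in agreement with Eq.~\eqref{eftloop}.
\end{enumerate}

\subsection{Sign and size of the correction}

We now specialize to Eq.~\eqref{eta}. With $\kappa=2N_cy^2$ and $c,d$ in $SU(2)_L$,
\begin{equation}
A^{cd}=\kappa G^{cd},\quad B^{cd}=-\tfrac12\eta\kappa G^{cd},\quad C^{cd}=\tfrac12\kappa g^2\delta^{cd}\Tr\Psi,\quad S^c=-\frac{\eta y^2}{g^2}G^{cd}T^d .
\end{equation}
For every gauge boson $K^c_+=y^2T^c\Tr\Psi$ and $K_-^c=0$, while $S^c=0$ for hypercharge and colour. The $I=0$ part of $G^{cd}$ is $\frac23j(j+1)g^2\delta^{cd}\Tr\Psi$. Equation~\eqref{master} becomes
\begin{equation}\label{delta}
\sigma-\sigma_{\rm SM}=\sigma_0\delta_0+\sigma_2\delta_2,\qquad
\delta_I=\frac{N_c}{\pi^2}\Big(y^2\mathcal L_I+\frac{y^4}{g^2}\mathcal Q_I\Big),
\end{equation}
where
\begin{gather}
\mathcal L_I=F_A-\tfrac12\eta F_B+\tfrac12\xi_IF_C,\qquad
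\mathcal Q_I=\eta^2J_0+2\eta\xi_IJ_1+\xi_I^2\big(1+\tfrac43\omega\big)J_2,\label{LQ}\\
\xi_0=\frac{3}{2j(j+1)},\qquad \xi_2=0,\qquad \omega=\frac{g'^2Y_f^2+g_s^2C_F}{g^2}.\nonumber
\end{gather}
Here $C_F=4/3$ for quarks and $0$ for leptons. If $f$ is instead a weak singlet, with $y_ay_b^\dagger=y^2\delta_{ab}$, the same steps give $\mathcal L_I=F_A/2$ and $\mathcal Q_I=\frac23\xi_I^2\omega J_2$. Table~\ref{tab} lists the values for the wino.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc}
\hline
&$r=1$&$r=1.1$&$r=2$&$r\gg1$\\ \hline
$\mathcal L_0$&$-0.438$&$-0.334$&$-0.145$&$-13/(48r)$\\
$\mathcal L_2$&$-0.294$&$-0.202$&$-0.066$&$-1/(12r)$\\
$\mathcal Q_0$&$0.098+0.020\,\omega$&$0.072+0.011\,\omega$&$0.022+0.001\,\omega$&$1/(9r^2)$\\
$\mathcal Q_2$&$0.183$&$0.125$&$0.030$&$1/(9r^2)$\\ \hline
\end{tabular}
\caption{The coefficients of Eq.~\eqref{LQ} for $j=1$, $\eta=-1$. At $r=1$ one has exactly $\mathcal L_0=17\pi^2/384-7/8$, $\mathcal L_2=\pi^2/48-1/2$ and $\mathcal Q_2=(\pi^2-4)/32$.}\label{tab}
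\end{table}

The relative correction $\delta=(\sigma-\sigma_{\rm SM})/\sigma_{\rm LO}$ is an average of $\delta_0$ and $\delta_2$ with non-negative weights. Therefore
\begin{equation}\label{between}
\min(\delta_0,\delta_2)\le\delta\le\max(\delta_0,\delta_2)
\end{equation}
for every potential, mass splitting and small velocity. The two ends are reached when $\Psi$ has definite isospin. Appendix~\ref{app:ineq} proves the following statements for all $r\ge1$.

\begin{enumerate}
\item[(a)] \emph{For every $j\ge1$ and every allowed mediator, $\mathcal L_0<0$ and $\mathcal L_2<0$.} Hence, when $\mathcal Q_I>0$, the mediator raises the rate in channel $I$ if and only if $y^2>g^2|\mathcal L_I|/\mathcal Q_I$.
\item[(b)] \emph{For $j=1$, $\eta=-1$, $0<y^2\le g^2/2$ and $\omega\le9$, both $\delta_0$ and $\delta_2$ are negative.} The SM has $\omega\simeq0.08$ for lepton doublets and $\omega\simeq3.5$ for quark doublets. So an MSSM sfermion doublet always lowers the wino annihilation rate.
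\item[(c)] \emph{For $j=1$, $\eta=-1$ and any $y\neq0$,}
\begin{equation}\label{upper}
\delta<\frac{N_c\,y^4}{\pi^2g^2r^2}\,(0.184+0.020\,\omega).
\end{equation}
\end{enumerate}

For numerical illustration we take $g^2=0.42$, $g'^2=0.13$ and $g_s^2=1.1$. By Eq.~\eqref{upper}, doubling the wino rate requires $y>2.1\sqrt r$ for one lepton doublet and $y>1.5\sqrt r$ for one quark doublet, whatever the Sommerfeld factors. In the MSSM, the sfermion doublets of the first two generations at $r=1.1$ give $\delta_0=-4.8\%$ and $\delta_2=-2.4\%$. This is comparable to the SM one-loop corrections, which are about $5\%$ \cite{buttazzo}.

The condition of zero hypercharge in (a) is needed. Take a higgsino-like doublet with $Y_\chi=-Y_f$, coupled to a doublet $f$ and a weak-singlet mediator. In the $I=1$ channel Eq.~\eqref{ABC} gives $B^{cd}=0$ and $C^{cd}=-A^{cd}$. The $y^2$ term is then proportional to $F_A-F_C$, which is positive at large $r$.

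\paragraph{Comparison with Ref.~\cite{source}.} Without the Sommerfeld effect the wino has $\sigma_0=2\sigma_2$. For one lepton doublet and large $r$ we obtain
\begin{equation}
\delta\simeq\frac{y^2}{\pi^2r}\Big(-\frac16-\frac1{24}\Big)+\frac{y^4}{9\pi^2g^2r^2},
\end{equation}
where $-1/6$ comes from real emission and $-1/24$ from the loop. Equation~(4.3) of Ref.~\cite{source}, summed over the two $W$ charges, has the same $y^4$ term, but $+1/6$ in place of the bracket. At $r=1$ the real and virtual coefficients are $-0.236$ and $-\pi^2/64=-0.154$.

The difference in the real term comes from the relative sign of the $s$-channel diagram, called $F$ in Ref.~\cite{source}. Our sign can be tested independently. For $x\to0$, ISR converts the pair into a spin triplet, which then annihilates into $f\bar f$. In this limit Eq.~\eqref{F} is proportional to $g^2/4+\eta y^2/R$, which in the MSSM equals $\frac{g^2}{4}\frac{r-1}{r+1}$. This is the known destructive interference in gaugino pair annihilation, with its zero at degenerate masses \cite{destructive}. The opposite sign would give no zero.

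\subsection{Energy spectra of the primary particles}

For wino-like multiplets, summing Eq.~\eqref{real} over the three $SU(2)_L$ bosons gives, in channel $I$,
\begin{equation}\label{spectrum}
\frac1{\sigma_I}\frac{d\sigma_{f\bar fW}}{dx}=\frac{N_c\,x}{\pi^2}\left[\frac{g^2}{24(1-x)}+\frac{y^2}{2}\,(\eta R+\xi_Ix)\,p_1+\frac{y^4}{g^2}(1-x)(\eta R+\xi_Ix)^2p_2\right],
\end{equation}
where $p_1(x)$ and $p_2(x)$ are the elementary functions in Eq.~\eqref{p12}. This holds for $x\gg m_W/M,\alpha_2$ and away from the $W$ resonance at $x\simeq1$. For the wino the interference is negative at every energy.

For a specific boson the two isospin channels interfere. For the photon, with $Q_f=\sigma^3/2+Y_f$,
\begin{equation}
\mathcal F^\gamma=-e\left[\Tr(\Psi\hat t_3^2)\,\sigma^3\Big(\frac{g^2}{4(1-x)}+\frac{\eta y^2R}{D}\Big)+\Tr\Psi\;Q_f\,\frac{y^2x}{D}\right].
\end{equation}
The first term is absent without the Sommerfeld effect. When present, it makes the mediator contribution of order $1/r$ rather than $1/r^2$, as noticed for doublets in Ref.~\cite{giv}.

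The loop also changes the gamma-ray line. Equation~\eqref{loop} gives $v\sigma_{\gamma\gamma}=|\mathcal G^{\gamma\gamma}|^2/64\pi M^2$, with
\begin{equation}
\frac{\mathcal G^{\gamma\gamma}}{2e^2}=\Tr(\Psi\hat t_3^2)\Big[1+\frac{N_cy^2}{8\pi^2}\Big(\alpha-\frac{\eta\beta}{2}\Big)\Big]-\frac{N_cy^2}{4\pi^2}\,X\Big(\frac14+Y_f^2\Big)\Tr\Psi .
\end{equation}
These are short-distance quantities. Observed fluxes also require the resummation of electroweak logarithms \cite{resum}, followed by showering and propagation, which we have not performed.

\section{Conclusions and outlook}\label{sec:concl}

We have obtained the complete NLO effect of a scalar mediator on the spin-singlet annihilation of a DM multiplet, in the limit of massless SM particles. The result covers real emission of all gauge bosons and the fermion--scalar loop. It is exact in the mass ratio and can be used with any Sommerfeld wave function.

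The conclusion of Ref.~\cite{source} that bremsstrahlung can rival the di-boson channel survives for large Yukawa couplings, and Eq.~\eqref{upper} states how large they must be. At smaller couplings the effect has the opposite sign. Below a critical coupling the mediator lowers the rate of every multiplet of zero hypercharge, and the MSSM wino is always in this regime.

Two extensions remain open. The relic density also needs the spin-triplet channel at one loop. Mediators coupled to the top quark need the terms involving the top Yukawa coupling.

\appendix

\section{Matrix elements for the 3-body annihilation}\label{app:tree}

We set $M=1$ and use $i\slashed D=i\slashed\partial+\slashed A^cT^c$. Each DM particle has momentum $k=(1,\mathbf 0)$. Up to a phase, the spin-singlet state gives
\begin{equation}
\chi_a\bar\chi_b\to\sqrt2\,\Psi_{ab}\,\Pi,\qquad \Pi=(\slashed k+1)\gamma_5,\qquad v\sigma=\frac1{16}\int d\Phi\,|\mathcal M|^2 .
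\end{equation}
The final momenta are $p_1$ for $f$, $p_2$ for $\bar f$ and $q$ for the boson. The outgoing polarization obeys $\epsilon\cdot k=\epsilon\cdot q=0$. For the two helicities $h=\pm1$,
\begin{equation}\label{hel}
\slashed q\eps\slashed k=-x\,\eps(1+h\gamma_5),\qquad \slashed k\eps\slashed q=-x\,\eps(1-h\gamma_5).
\end{equation}
Let $\bar u$ and $v$ be the left-handed spinors of $f$ and $\bar f$, and $E=\bar u\eps v$. Insert $2k=p_1+p_2+q$ in $\bar u\slashed q\eps\slashed kv=-x(1-h)E$ and move $\slashed p_1$ to the left. With $p_1\cdot q=2(1-x_2)$ this gives
\begin{equation}\label{vibid}
(p_1\cdot\epsilon)\,\bar u\slashed qv=(x_1-x_2+hx)\,E .
\end{equation}

Integrating out $\phi$ yields $-(\bar fP_Ry_a\chi_a)(P^2-r)^{-1}(\bar\chi_by_b^\dagger P_Lf)$, where $P$ is the covariant momentum, and $(k-p_i)^2-r=-d_i$. Emission from the initial legs changes $\Psi\Pi$ by
\begin{equation}\label{isrleg}
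\frac1{2x}\big(-t^c\Psi\,\slashed q\eps\,\Pi+\Psi t^c\,\Pi\,\eps\slashed q\big).
\end{equation}
By Eq.~\eqref{ward}, the two terms lead to the gauge factors
\[
S_1=\Psi_{ab}\,t^c_{a'a}\,y_{a'}y_b^\dagger=T^cK-U^c,\qquad
S_2=\Psi_{ab}\,t^c_{bb'}\,y_ay_{b'}^\dagger=KT^c-U^c .
\]
The five contributions to $\mathcal M/\sqrt2$ are
\begin{align}
\text{from }f:&\quad T^cK\,\frac{\bar u\eps(\slashed p_1+\slashed q)\slashed kv}{2p_1\cdot q\;d_2}=\frac{T^cK}{2d_2}E,\nonumber\\
\text{from }\bar f:&\quad -KT^c\,\frac{\bar u\slashed k(\slashed p_2+\slashed q)\eps v}{2p_2\cdot q\;d_1}=-\frac{KT^c}{2d_1}E,\nonumber\\
\text{from }\phi:&\quad -U^c\,\frac{(p_1\cdot\epsilon)\,\bar u\slashed qv}{D}=-\frac{U^c(x_1-x_2+hx)}{D}E,\\
\text{from }\chi:&\quad S_1\frac{\bar u\slashed q\eps\slashed kv}{2x\,d_2}=-\frac{(1-h)S_1}{2d_2}E,\nonumber\\
\text{from }\bar\chi:&\quad -S_2\frac{\bar u\slashed k\eps\slashed qv}{2x\,d_1}=\frac{(1+h)S_2}{2d_1}E .\nonumber
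\end{align}
Since $d_1-d_2=2(x_1-x_2)$, all terms independent of $h$ cancel. The sum is
\begin{equation}\label{yuk}
hE\Big(\frac{S_1}{2d_2}+\frac{S_2}{2d_1}-\frac{xU^c}{D}\Big)=hE\,\frac{RS^c-xK_+^c+x\zeta K_-^c}{D},
\end{equation}
where we used $d_1+d_2=2(R-x)$.

Gauge boson exchange gives $j_\chi^d\cdot j_f^d/(p_1+p_2)^2$, with $j_\chi^{d\mu}=\frac12\bar\chi\gamma^\mu t^d\chi$, $j_f^{d\mu}=\bar f\gamma^\mu T^df$ and $(p_1+p_2)^2=4(1-x)$. The DM current vanishes on $\Pi$, so only emission from the initial legs contributes. Equation~\eqref{hel} implies
\[
\Tr(\gamma^\mu\slashed q\eps\Pi)=-4xh\,\epsilon^\mu=-\Tr(\gamma^\mu\Pi\eps\slashed q).
\]
Using Eq.~\eqref{isrleg} and $\bar\chi\Gamma\chi=-\Tr(\Gamma\chi\bar\chi)$, we find $j_\chi^{d\mu}\to-\sqrt2\,h\,G^{cd}\epsilon^\mu$. Adding this to Eq.~\eqref{yuk} gives $\mathcal M=\sqrt2\,hE\,\mathcal F^c$.

The fermion momentum transverse to $q$ satisfies $p_T^2=4(1-x)(1-x_1)(1-x_2)/x^2$. Hence
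\begin{equation}
\sum_h|E|^2=4\,(p_1\cdot p_2-p_T^2)=4(1-x)(1+\zeta^2).
\end{equation}
With $d\Phi=x\,dx\,d\zeta/64\pi^3$ this gives Eq.~\eqref{real}.

\section{Matrix element for the 2-body annihilation at one loop}\label{app:loop}

\paragraph{Gauge factors.} Two gauge bosons with total angular momentum zero are symmetric under exchange of their momenta and polarizations. The amplitude is therefore symmetric in $c,d$, and we may symmetrize the gauge factor of each diagram. This removes the diagrams with a triple gauge vertex. It also removes commutators such as $[t^d,\langle T^c\rangle]$, which are antisymmetric in $c,d$.

The two orientations of the loop carry $P_R$ and $P_L$. Up to such commutators their total gauge factors are transposes of each other, so they are equal when contracted with the symmetric $\Psi$. Their sum is a loop with a non-chiral Yukawa coupling and a massless Dirac fermion. Equation~\eqref{ward} expresses $T_\phi$ through $t$ and $T$, exactly as $Q_\phi=Q-Q_f$ does in an abelian theory. It is thus enough to compute the abelian amplitude for one ordering of the bosons, and then to replace
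\begin{equation}\label{repl}
Q^2\to G^{cd},\qquad \lambda\,(Q^2,\ QQ_f,\ Q_f^2)\to\frac{1}{16\pi^2}(A^{cd},\ B^{cd},\ C^{cd}).
\end{equation}

\paragraph{Tree level.} The boson momenta are $q_1=k-p$ and $q_2=k+p$, with $p^2=-1$ and $k\cdot p=0$. Both polarizations are orthogonal to $k$ and $p$. Write the inverse propagator of $\chi$ in a background field as $\Gamma_0+\Gamma_1+\Gamma_2+\dots$, expanded in powers of the field. The amplitude is $\Tr[(\Gamma_2-\Gamma_1\Gamma_0^{-1}\Gamma_1)\Pi]$, times the residue $Z$. At tree level it equals
\begin{equation}
\tfrac12Q^2\Tr[\eps_2(\slashed p+1)\eps_1\Pi]=\tfrac12Q^2\,\mathcal T,\qquad \mathcal T=\Tr(\eps_2\slashed p\eps_1\slashed k\gamma_5).
\end{equation}
Restoring the normalization gives $|\mathcal M|=|G^{cd}\mathcal T|/2\sqrt2$. As $|\mathcal T|=4$ for each of the two crossed linear polarization states, Eq.~\eqref{LO} follows. Below, all corrections are given in units of $\lambda\mathcal T/2$.

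The loop adds to the inverse propagator $\lambda\int d^dl/(i\pi^2)$ times the product of the fermion and scalar propagators in the background. Let $u$ be the Feynman parameter of the scalar line, $\bar u=1-u$, and let $L$ be the ultraviolet pole. Define
\begin{gather}
b(z)=\int_0^1du\,u\,\big[L-\ln u(r-\bar uz)\big]={\rm const}+\sum_{m\ge1}\frac{(z/r)^m}{m(m+1)(m+2)},\nonumber\\
c(z)=\int_0^1\frac{\bar u\,du}{r-\bar uz}=\sum_{m\ge1}\frac{z^{m-1}}{(m+1)r^m},\\
B_0(z)=\int_0^1du\,\big[L-\ln u(r-\bar uz)\big]={\rm const}+\sum_{m\ge1}\frac{(z/r)^m}{m(m+1)} .\nonumber
\end{gather}
An overline on a function denotes its average over $z\in[-1,1]$.

\paragraph{Self-energy.} Rescale the field by $1+\lambda b(1)$ and renormalize the mass on shell. Then $\Gamma_0(p)=\slashed p\,[1+\lambda\hat b(p^2)]-1$ with $\hat b=b-b(1)$, and $Z=1-2\lambda b'(1)$. At $p^2=-1$ the coefficient of $\slashed p$ in $\Gamma_0^{-1}$ is $-1/2+O(\lambda^2)$, and the remaining term has zero trace. Only $Z$ contributes, giving $-2Q^2b'(1)$.

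\paragraph{Vertices.} Consider the first vertex, with on-shell incoming momentum $k$. For emission from the scalar, the combined denominator is $\Delta=u(r-\bar uz)$, the measure is $u\,du\,dz/2$, and the result is $Q_\phi\,\overline b\,\eps_1$. Emission from the fermion gives
\[
-Q_f\int\frac{d^dl}{i\pi^2}\frac{(\slashed l-\slashed q_1)\eps_1\slashed l}{(l-q_1)^2\,l^2\,[(k-l)^2-r]} .
\]
Assign the parameter $\bar u(1-z)/2$ to the first denominator. Then $\Delta$ is the same as before, and using the Dirac equation on the right we obtain
\begin{equation}
Q_f\,\eps_1\int\frac{dz}{2}\int du\,\bar u\Big[L-\ln\Delta-1-\frac{1-\bar uz-\slashed q_1}{r-\bar uz}\Big]
=Q_f\,\eps_1\,\overline{\big[b+(z-1+\slashed q_1)\,c\big]} .
\end{equation}
The last step integrates $(\bar u-u)\ln\Delta$ by parts, using $\bar u-u=d(u\bar u)/du$. In the amplitude $\slashed q_1$ can be replaced by 2, because
\begin{equation}\label{qrule}
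\Tr[\eps_2(\slashed p+1)\eps_1\slashed q_1\Pi]=2\,\mathcal T .
\end{equation}
For a magnetic vertex $\eps(1+a\slashed q/2)$, this identity gives the factor $1+2a$ used in Section~\ref{sec:eft}. The second vertex equals the first by charge conjugation. With the counterterm $-Qb(1)\eps$, the two vertices give
\[
2Q^2\,[\,\overline b-b(1)]+2QQ_f\,\overline{(1+z)c}\, .
\]

\paragraph{Boxes.} If both bosons attach to the scalar, the numerator has a single Dirac matrix and the trace vanishes.

If both attach to the fermion, let $-n$ be the scalar momentum. The denominators are $D_0=n^2-r$, $D_1=(n+k)^2$, $D_2=(n+p)^2$ and $D_3=(n-k)^2$. Put $N=n^2+1=(D_1+D_3)/2$. Since $(\slashed n+\slashed k)\slashed k(\slashed n-\slashed k)=2(n\cdot k)\slashed n-N\slashed k$,
\begin{align}
\Tr\big[(\slashed n-\slashed k)\eps_2(\slashed n+\slashed p)\eps_1(\slashed n+\slashed k)\Pi\big]
&\to\mathcal T\,\big[(1-n\cdot p)N-2(n\cdot k)^2\big]\nonumber\\
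&=\tfrac12\mathcal T\,(D_1D_3-ND_2).
\end{align}
Here we dropped terms linear in the part of $n$ orthogonal to $k$ and $p$, which integrate to zero. The box reduces to two-point functions and gives $Q_f^2[B_0(-1)-B_0(1)]$.

If boson 1 attaches to the fermion and boson 2 to the scalar, the numerator is
\[
-2Q_fQ_\phi\,(l\cdot\epsilon_2)\Tr(\slashed p\eps_1\slashed l\slashed k\gamma_5).
\]
Only the $g^{\mu\nu}$ part of $l^\mu l^\nu$ contributes, and its coefficient is $-\frac12$ times the Feynman-parameter integral of $1/\Delta$. Split $\bar u$ between the two fermion propagators as $(1\pm z)/2$, and $u$ between the two scalar propagators as $(1\pm z')/2$. Then $\Delta=u(r-\bar uzz')$ and the measure is $u\bar u\,du\,dz\,dz'/4$. This box gives $2Q_fQ_\phi\,\tilde c$, where
\begin{equation}
\tilde c=\int\frac{dz\,dz'}{4}\,c(zz')=\sum_{m\ \rm odd}\frac{r^{-m}}{m^2(m+1)} .
\end{equation}

\paragraph{Sum.} Set $Q_\phi=Q-Q_f$. The coefficients of $Q^2$, $QQ_f$ and $Q_f^2$ are
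\begin{align}
\alpha&=2\big[\,\overline b-b(1)-b'(1)\big]=-2\sum_{m\ \rm odd}\frac{r^{-m}}{m(m+2)}-2\sum_{m\ \rm even}\frac{r^{-m}}{(m+1)^2},\nonumber\\
\beta&=2\,\overline{(1+z)c}+2\tilde c=2\sum_{m\ \rm odd}\frac{r^{-m}}{m^2}+2\sum_{m\ \rm even}\frac{r^{-m}}{(m+1)^2},\label{series}\\
\gamma&=B_0(-1)-B_0(1)-2\tilde c=-2\sum_{m\ \rm odd}\frac{r^{-m}}{m^2},\nonumber
\end{align}
with $m\ge1$ in all sums. They are ultraviolet and infrared finite. Now use $X=\sum_{m\,\rm odd}r^{-m}/m^2$ and $\ell=2\sum_{m\,\rm odd}r^{-m}/m$. With Eq.~\eqref{repl}, this gives Eqs.~\eqref{loop} and \eqref{alphabeta}.

\section{Phase-space integrals}\label{app:int}

Let $p_n(x)=\frac14\int_{-1}^1d\zeta\,(1+\zeta^2)/D^n$. With $\bar x=R-x$ and $\ell_x=\ln[R/(R-2x)]$, direct integration and $p_2=-\partial p_1/\partial\bar x^2$ give
\begin{equation}\label{p12}
p_1=\frac{\bar x^2+x^2}{4\bar xx^3}\,\ell_x-\frac1{2x^2},\qquad
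p_2=\frac{\bar x^2+x^2}{4\bar x^2x^2(\bar x^2-x^2)}-\frac{\bar x^2-x^2}{8\bar x^3x^3}\,\ell_x .
\end{equation}
Put $t=x/R$, $\bar t=1-t$, $s=1-2t$ and $P_n=R^{2n}p_n$, so that $\ell_x=-\ln s$. All integrals below run over $0\le t\le1/R$. Then
\[
H_0=\int tP_1\,dt,\qquad H_1=R\int t^2P_1\,dt,\qquad J_n=m_{n+1}-R\,m_{n+2},\qquad m_i=\int t^iP_2\,dt,
\]
for $n=0,1,2$. In partial fractions,
\begin{align*}
4tP_1&=(t^{-2}-t^{-1}+\bar t^{-1})\,\ell_x-2t^{-1},\\
4t^2P_1&=(t^{-1}-2+\bar t^{-1})\,\ell_x-2,\\
8tP_2&=2t^{-1}+8s^{-1}-2\bar t^{-1}-2\bar t^{-2}-(t^{-2}+t^{-1}+\bar t^{-1}-\bar t^{-3})\,\ell_x,\\
8t^2P_2&=4s^{-1}-2\bar t^{-2}-(t^{-1}+\bar t^{-1}+\bar t^{-2}-\bar t^{-3})\,\ell_x,\\
8t^3P_2&=2s^{-1}-2+2\bar t^{-1}-2\bar t^{-2}-(2\bar t^{-2}-\bar t^{-3})\,\ell_x,\\
8t^4P_2&=s^{-1}-3-2t+4\bar t^{-1}-2\bar t^{-2}+(2\bar t^{-1}-3\bar t^{-2}+\bar t^{-3})\,\ell_x .
\end{align*}
With $\rho=1/r$ and $\ell'=\ln(R/r)$, the integrals containing $\ell_x$ are
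\begin{gather*}
\int\frac{\ell_x}{t}=\Lambda,\qquad \int\frac{\ell_x}{\bar t}=2X-\Lambda,\qquad
\int\ell_x=\frac{2-(r-1)\ell}{2R},\qquad \int\Big(\frac{\ell_x}{t^2}-\frac2t\Big)=2-(r-1)\ell,\\
\int\frac{\ell_x}{\bar t^2}=2\ell'-(1-\rho)\ell,\qquad
\int\frac{\ell_x}{\bar t^3}=2\ell'+\rho-\tfrac12(1-\rho)(3+\rho)\ell .
\end{gather*}
The sum of the first two follows from the substitution $s=(1-z)/(1+z)$, and the last four follow by parts. These give $H_0$, $H_1$ and
\begin{align*}
8m_1&=-2-\rho-2X+\big(r+\tfrac32+\rho+\tfrac12\rho^2\big)\ell,\\
8m_2&=-\rho-2X+\tfrac12(3+\rho^2)\ell,\\
8m_3&=-2R^{-1}-\rho+\big(\tfrac32-\rho+\tfrac12\rho^2\big)\ell,\\
8m_4&=2(2X-\Lambda)-3R^{-1}-R^{-2}-\rho+\big(2-2\rho+\tfrac12\rho^2\big)\ell,
\end{align*}
from which $J_0$, $J_1$ and $J_2$ follow. The expression for $J_3$ follows from $x^2\zeta^2=(R-x)^2-D$.

\section{Proof of the inequalities}\label{app:ineq}

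Let $\tau=2/R\le1$ and $a_i=1-x_i\ge0$, so that $a_1+a_2=x$ and $D=R^2(1-\tau a_1)(1-\tau a_2)$.

\paragraph{Bounds on the integrals.} We have $R^2(1-x)\le D\le(R-x)^2$. The first inequality gives $J_0\le H_0$. The second, with $(1-x/R)^{-2}\ge1+2x/R$, gives
\begin{equation}\label{H0low}
H_0\ge\frac23\int_0^1\frac{x\,dx}{(R-x)^2}\ge\frac{3r+7}{9R^3}.
\end{equation}
The quantities $R^2H_0$, $R^2H_1$ and $R^4J_2$ are power series in $\tau$ with non-negative coefficients, so they are increasing and convex in $\tau$. At $r=1$,
\[
H_0=\frac12-\frac{\pi^2}{48},\qquad H_1=\frac{\pi^2}8-1<0.234,\qquad J_2=\frac{21-2\pi^2}{48}<0.0263 .
\]
Since $R^2\ge4r$ and $X\ge\rho$, it follows that
\begin{equation}\label{FCb}
F_C=H_1-\tfrac12X<-0.266\,\rho,\qquad J_2<0.0263\,\rho^2 .
\end{equation}
At $\tau=0$, $R^2H_0=1/3$, so convexity gives $R^2H_0<\frac13+\tau$. With $r/R=1-\tau/2$,
\begin{equation}\label{H0up}
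RH_0<\rho\,\big(1-\tfrac\tau2\big)\big(\tfrac13+\tau\big)\le\tfrac{49}{72}\,\rho .
\end{equation}
Finally, Eq.~\eqref{series} gives $\alpha\le-\frac23\rho$ and $\beta\ge2\rho$.

\paragraph{Statement (a).} For singlet $f$, $\mathcal L_I=\alpha/8<0$. For doublet $f$ we have $\xi_IF_C\le0$, so it suffices to treat $\mathcal L_2$. This is linear in $\eta$, and $-1\le\eta\le\frac12$, so we need only the two endpoints. At $\eta=\frac12$, Eq.~\eqref{H0up} gives
\[
\mathcal L_2=\frac\alpha4-\frac\beta{16}+\frac{RH_0}4<-\frac{7\rho}{24}+\frac\rho4<0 .
\]
At $\eta=-1$, $\mathcal L_2=V-\frac12RH_0$, where
\[
V=\frac\alpha4+\frac\beta8=\frac{r-1}8\,(R\ell-2-2X)=\frac{r-1}4\sum_{m\ge2}c_m\rho^m .
\]
Here $c_m=1/(m+1)$ for even $m$ and $c_m=(m-1)/m^2$ for odd $m$. For odd $m\ge3$ one has $1/(m+2)<c_m<1/(m+1)$, so the sequence decreases. Therefore
\[
V=\frac14\Big[c_2\,\rho+\sum_{m\ge2}(c_{m+1}-c_m)\rho^m\Big]\le\frac{3r-1}{36r^2}<\frac{r(3r+7)}{18R^3}\le\frac{rH_0}2 .
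\]
The strict inequality is equivalent to $3r^4+6r^3-6r^2+1>0$, and the last one is Eq.~\eqref{H0low}. We conclude that
\begin{equation}\label{L2b}
\mathcal L_2<-\tfrac12H_0<0\qquad(\eta=-1).
\end{equation}

\paragraph{Statement (b).} For the wino, $\mathcal Q_2=J_0\le H_0$. If $y^2\le g^2/2$, Eq.~\eqref{L2b} then gives $\mathcal L_2+(y^2/g^2)\mathcal Q_2<0$. For $I=0$ we have $\xi_0=3/4$, and $(R-\frac34x)^2\le R^2$ implies
\begin{equation}\label{Q0b}
\mathcal Q_0\le J_0+\tfrac34\,\omega J_2 .
\end{equation}
Hence
\[
\mathcal L_0+\frac{y^2}{g^2}\mathcal Q_0\le\Big(\mathcal L_2+\frac12J_0\Big)+\frac38\,(F_C+\omega J_2).
\]
The first bracket is negative by Eq.~\eqref{L2b}. The second is negative for $\omega\le9$ by Eq.~\eqref{FCb}.

\paragraph{Statement (c).} Expanding Eq.~\eqref{HJ} gives
\[
J_0=\frac14\sum_{m\ \rm even}\Big[\frac1{(m+1)^2}+\frac1{m^2-1}\Big]\rho^m .
\]
All coefficients are positive, so $J_0\le\rho^2(\pi^2-4)/32<0.184\,\rho^2$. Combining this with (a) and Eqs.~\eqref{FCb}, \eqref{Q0b} and \eqref{between} gives Eq.~\eqref{upper}.

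\end{document}
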